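\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A uniform CLT with optimal rate for the log determinant of Laguerre beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an $n\times n$ Laguerre beta ensemble with parameter $m$. For every $\beta>0$, we show that the standardized law of $\log|\det(M-x)|$ is within Kolmogorov distance $C_\beta(\log n)^{-3/2}$ of the Gaussian, uniformly over all $m\ge n$ and all $x\in\R$. This rate is optimal. In particular, the edge CLT of Collins-Woodfin and Le holds at the edge itself for all $\beta$, as they predicted. We also determine the moments of $|\det(M-x)|$ up to bounded factors, with the same uniformity. At the upper soft edge we prove that the normalized moments converge, and in the bulk we prove the one-point Fisher--Hartwig formula with its explicit constant.
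\end{abstract}

\section{Introduction}
\subsection{Background}
The log determinant $\log|\det(M-x)|$ of a random Hermitian matrix is a linear statistic of the eigenvalues whose test function is singular at $x$. Its variance is bounded when $x$ is far from the spectrum and grows logarithmically when $x$ lies in it. The bulk, the soft edge and the hard edge have usually been studied by separate methods. Here we treat all of them at once for Laguerre beta ensembles.

\medskip\noindent\textbf{Laguerre beta ensembles:}
For $\beta>0$, an integer $n\ge1$ and a real number $m\ge n$, the L$\beta$E matrix $M=M_{n,m}$ has eigenvalue density
\begin{equation}
\mathsf p(\la_1,\dots,\la_n)\propto\prod_{i<j}|\la_i-\la_j|^\beta\prod_i\la_i^{\frac\beta2(m-n+1)-1}e^{-\beta\la_i/2},\qquad\la_i>0.
\end{equation}
This is the normalization of the bidiagonal model \cite{DE} used in \cite{CWL}. Put
\[
\alpha=2/\beta,\quad a=m-n,\quad q=\sqrt{mn},\quad e_\pm=(\sqrt m\pm\sqrt n)^2,\quad S=[e_-,e_+],
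\]
and let $r(z)=\sqrt{(z-e_-)(z-e_+)}$ be the branch on $\mathbb C\setminus S$ with $r(z)\sim z$ at infinity. The Mar\v cenko--Pastur measure of total mass $n$ is $\mu(dy)=\frac{|r(y)|}{2\pi y}\mathbf 1_S(y)\,dy$. We write
\[
L=\log|\det(M-x)|,\qquad \cU=\cU(x)=\int\log|x-y|\,\mu(dy).
\]

\noindent\textbf{Motivation and related research:}
Motivated by spiked covariance models and bipartite spin glasses, Collins-Woodfin and Le \cite{CWL} proved a CLT for $L$ when $n/m=\la+O(n^{-1})$ and $x/m=(1+\sqrt\la)^2+\sigma_nn^{-2/3}$. For general $\beta$ they need $(\log\log n)^2\ll\sigma_n\ll(\log n)^2$. They reach bounded $\sigma_n$ for $\beta=1,2$ and predict the same for all $\beta$.

For Gaussian beta ensembles, edge CLTs are due to Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP} and to Lambert and Paquette \cite{LP1}; the bulk is treated in \cite{ABZ,LP2}. Bourgade, Mody and Pain \cite{BMP} prove a multipoint CLT for all $\beta$, at all points of the support including the edges. Their theorem concerns a fixed one-cut potential analytic on $\R$, and it gives no rate.

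Finer results have relied on additional structure. The rate $(\log n)^{-3/2}$ is known for Haar unitary matrices \cite{BHNY}. Mod-Gaussian convergence is known for L$\beta$E at $x=0$, where the determinant is a product of independent variables \cite{DHR,EK}. Bulk moment asymptotics for Laguerre weights are known for $\beta=2$ \cite{CG} and for even integer powers \cite{DL}. For the circular beta ensemble, the multipoint Fisher--Hartwig formula was recently proved by Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN}.

\subsection{Main result}
For $\im z>0$ let $N(z)=\im z\,|r(z)|/|z|$. Given $x\in\R$, set
\[
\ell=\inf\{\eta>0:\ \eta\ge\dist(x,S),\ N(x+i\eta)\ge1\},\qquad\kappa=\min_\pm|x-e_\pm|.
\]
Thus $\ell>0$ is the local eigenvalue spacing or the distance to the spectrum, whichever is larger. Define
\begin{equation}
v=\frac1\beta\log\Big(1+\frac q\ell\Big),\qquad b=-\frac{\alpha-1}4\log\Big(1+\frac q{\kappa+\ell}\Big).
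\end{equation}
Let $d_K(Z)$ be the Kolmogorov distance between the law of $Z$ and $\mathcal N(0,1)$.

\begin{theorem}[CLT at every point]\label{thm:clt}
For every $\beta>0$ there is $C_\beta$ such that, for all $n\ge2$, $m\ge n$ and $x\in\R$,
\[
|\E L-\cU-b|\le C_\beta,\qquad|\Var L-v|\le C_\beta,\qquad d_K\Big(\frac{L-\E L}{\sqrt{\Var L}}\Big)\le\frac{C_\beta}{(\log n)^{3/2}}.
\]
For $m=n$ and $x=0$, the distance is of exact order $(\log n)^{-3/2}$.
\end{theorem}

\begin{corollary}[CLT at the edge for all $\beta$]\label{cor:edge}
Let $\beta>0$, let $n/m=\la+O(n^{-1})$ with $0<\la\le1$, and let $|\sigma_n|\le n^{1/6}$. Put $\mathcal D_n=\det(M/m-(1+\sqrt\la)^2-\sigma_nn^{-2/3})$ and $C_\la=(1-\la^{-1})\log(1+\sqrt\la)+\log\sqrt\la+\la^{-1/2}$. Then
\[
d_K\Bigg(\frac{\log|\mathcal D_n|-C_\la n-\frac{\sigma_nn^{1/3}}{\sqrt\la(1+\sqrt\la)}+\frac{2\max(\sigma_n,0)^{3/2}}{3\la^{3/4}(1+\sqrt\la)^2}+\frac{\alpha-1}6\log n}{\sqrt{\frac\alpha3\log n}}\Bigg)=O\Big(\frac{\log(2+|\sigma_n|)}{\sqrt{\log n}}\Big).
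\]
\end{corollary}

The corollary contains both main theorems of \cite{CWL}. These results rest on a moment estimate. Let $s_*=1$ if $x\ge\ell$, and $s_*=\min(1,\beta/2)$ otherwise. Put
\[
\Omega=\{s\in\mathbb C:\re s>-s_*,\ |\im s|<\sqrt{\beta/2}\},\qquad\Psi(s)=e^{-s(\cU+b)-s^2v/2}\,\E|\det(M-x)|^s.
\]

\begin{theorem}[Moments at every point]\label{thm:mom}
On each compact subset of $\Omega$ we have $|\Psi(s)|\le C$, and also $\Psi(s)\ge1/C$ for real $s$. The constant depends only on $\beta$ and the compact set. The cumulants of $L$ satisfy $|\mathsf k_j(L)|\le C_\beta^{\,j}\,j!$ for $j\ge3$.
\end{theorem}

The range of real exponents is best possible: the moment of order $-1$ is infinite for $x>0$, and that of order $-\beta/2$ is infinite for $m=n$, $x=0$.

\begin{theorem}[Exact asymptotics]\label{thm:exact}
As $n\to\infty$, the following hold locally uniformly for $\re s>-1$, $|\im s|<\sqrt{\beta/2}$.
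\begin{enumerate}[(i)]
\item Let $m=m_n\ge n$ be arbitrary, let $\ell_e=e_+^{2/3}q^{-1/3}$, and let $x=e_++\sigma\ell_e$ with $\sigma\in\R$ fixed. Then
\[
\E|\det(M-x)|^s=\big(\mathcal A_{\beta,\sigma}(s)+o(1)\big)\,e^{s\cU}\,(q/\ell_e)^{\frac{s^2}{2\beta}-\frac{(\alpha-1)s}4}.
\]
The function $\mathcal A_{\beta,\sigma}$ is holomorphic, positive for real $s$, and independent of the sequence $m_n$.
\item Let $m/n\to\gamma\in[1,\infty)$ and $x=nx_0$, with $(\sqrt\gamma-1)^2<x_0<(\sqrt\gamma+1)^2$ fixed. Then
\[
\E|\det(M-x)|^s=\big(\mathcal B_\beta(s)+o(1)\big)\,e^{s\cU}\Big(\frac{|r(x)|}q\Big)^{\frac{(\alpha-1)s}2}\Big(\frac{q|r(x)|}x\Big)^{\frac{s^2}{2\beta}},
\]
where
\begin{equation}\label{eq:morris}
\mathcal B_\beta(s)=\lim_{n\to\infty}n^{-\frac{s^2}{2\beta}}\prod_{k=0}^{n-1}\frac{\Gamma(1+k\beta/2)\,\Gamma(1+s+k\beta/2)}{\Gamma(1+s/2+k\beta/2)^2}.
\end{equation}
\end{enumerate}
\end{theorem}

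Part (ii) implies that the rate in Theorem \ref{thm:clt} is also attained at every fixed bulk point. We do not obtain a closed form for $\mathcal A_{\beta,\sigma}$, and we do not claim that the restriction on $\im s$ is necessary.

In place of the tridiagonal recursion of \cite{CWL,JKOP}, we use loop equations, whose application to CLTs goes back to Johansson \cite{Jo}. Our local law adapts the moment argument of \cite{BMP}. Reading loop equations as Stein identities is in the spirit of \cite{LLW}. Separating a singularity from the larger scales, and taking its constant from a Selberg-type integral, is an idea used for $\beta=2$ by Bourgade and Falconet \cite{BF}. The main new ingredient is a decomposition of $L$ into scales whose vector fields vanish exactly at $x$. It lets us integrate by parts against $|\det(M-x)|^s$ itself, with errors summable over the scales.

\subsection{Organization of this paper}
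Section \ref{sec:setup} contains the loop equation and the local law, and Section \ref{sec:scales} the decomposition into scales. Theorem \ref{thm:mom} is proved in Section \ref{sec:mom}. Theorem \ref{thm:clt} and its corollary follow in Section \ref{sec:clt}. A lemma on the eigenvalues nearest to $x$ is postponed to Section \ref{sec:near}. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, and two technical lemmas in the Appendix.

\section{Set-up and preliminary lemmas}\label{sec:setup}
\subsection{Remarks on notation}
Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\beta$ and on the compact set containing the exponent, if there is one. In the proofs of Corollary \ref{cor:edge} and Theorem \ref{thm:exact} they may also depend on the data fixed there.

We write $Z=O_2(A)$ if $\|Z\|_p\le C\sqrt p\,A$ for all $p\ge1$, and $Z=O_1(A)$ if $\|Z\|_p\le CpA$ for all $p\geq1$. The first bound gives $\PP(|Z|>tA)\le2e^{-ct^2}$ and $\E e^{|Z|}\le2e^{CA^2}$. The second gives $\E e^{c|Z|/A}\le2$. By Minkowski's inequality such bounds can be integrated, so Cauchy's formula transfers them to derivatives of analytic functions.

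\subsection{Set-up}
For $z\notin S$ put $d(z)=\dist(z,S)$ and $\omega(z)=|\im z|/d(z)$. Define $u=u(z)$ by $z=m+n+q(u+1/u)$ and $|u|<1$. Then
\[
r=q(1/u-u),\qquad u'=-u/r,\qquad g(z):=\int\frac{\mu(dy)}{z-y}=\frac{z-a-r}{2z}=\frac{n+qu}z.
\]
With $\xi_z(\la)=\la/(z-\la)$, let
\[
G(z)=\sum_i\frac1{z-\la_i},\qquad\hat G=zG-n=\sum_i\xi_z(\la_i),\qquad\Delta=G-g,\qquad H=z\Delta=\hat G-qu.
\]
For a function $\xi$ put $D_\xi=\sum_i\xi(\la_i)\partial_i$ and $\delta(\xi)=\alpha\,\mathsf p^{-1}\sum_i\partial_i(\xi(\la_i)\mathsf p)$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\E[\delta(\xi)F]=-\alpha\,\E[D_\xi F].
\end{equation}
We use this for smooth $\xi$ with $\xi(0)=0$ and $\xi,\xi'$ bounded, and for $F\in C^1$ with $F,\nabla F$ of polynomial growth. If also $\xi(x)=0$, we may multiply $F$ by $\prod_i|x-\la_i|^s$ with $\re s>-s_*$. In both cases $\xi(\la_i)F\mathsf p$ is absolutely continuous in $\la_i$, vanishes at $0$ and $\infty$, and has integrable derivative.

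Explicitly,
\[
\delta(\xi)=\sum_{i\ne j}\frac{\xi(\la_i)-\xi(\la_j)}{\la_i-\la_j}+\sum_i\Big(\alpha\xi'(\la_i)+(a+1-\alpha)\frac{\xi(\la_i)}{\la_i}-\xi(\la_i)\Big).
\]
For $\xi=\xi_z$ this gives the loop equation
\begin{equation}\label{eq:loop}
\delta(\xi_z)=zG^2-(z-a)G+n+(1-\alpha)(zG)'=\frac{H(H-r)}z+(1-\alpha)\hat G'.
\end{equation}
For $z\notin\R$ define
\[
\Lambda(z)=\sum_i\log(z-\la_i)-\int\log(z-y)\,\mu(dy)-\frac{\alpha-1}2\log(1-u^2),\qquad\Phi(z)=\big(\sqrt{\alpha/k}\;u(z)^k\big)_{k\ge1}.
\]
We pair sequences bilinearly, so that $\ip{\Phi(z)}{\Phi(w)}=-\alpha\log(1-u(z)u(w))$. We have
\[
\Lambda'=\Delta+(\alpha-1)\frac{qu'}r,\qquad D_{\xi_z}\Lambda(w)=\frac{\hat G(z)-\hat G(w)}{z-w},\qquad q\,\frac{u(z)-u(w)}{z-w}=-\frac{u(z)u(w)}{1-u(z)u(w)}.
\]
Consequently,
\begin{align}
\frac{\delta(\xi_z)}{r(z)}&=A(z)-\Lambda'(z),\qquad\text{where } A=\frac{H^2/z+(1-\alpha)H'}r,\label{eq:A}\\
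\frac{\alpha D_{\xi_z}\Lambda(w)}{r(z)}&=\ip{\Phi'(z)}{\Phi(w)}+\frac\alpha{r(z)}\,\frac{H(z)-H(w)}{z-w}.\label{eq:B}
\end{align}

\subsection{Preliminary lemmas concerning $u$, $N$ and $\Delta$}
The first lemma is deterministic and is proved in the Appendix.

\begin{lemma}\label{lem:det}
Let $z=x+i\eta$ with $\eta>0$. In (ii)--(iv) assume also $\eta\ge\dist(x,S)$.
\begin{enumerate}[(i)]
\item We have $|u|\asymp q/(q+d(z))$, $\ |u'|\le(1-|u|^2)/(2\eta)$, and
\[
\im(q/u)\ge\omega|r|/4,\qquad|\im(qu)|\le|u|^2|r|,\qquad a\eta^2/|z|^2+2\eta|\im g|\le N(z).
\]
\item $N(x+it\eta)\ge t^{1/4}N(z)$ for $t\ge1$, and $N(z)\ge\frac n6\min\{(\eta/q)^{3/2},\eta/q\}$.
\item $\chi(\eta):=\int_\eta^\infty\re\frac1{r(x+iy)}\,\frac{dy}y$ satisfies $|\chi(\eta)|\le5/|r(z)|$.
\item $|1-u^2|^2\asymp\frac{\kappa+\eta}{q+\kappa+\eta}$. Also $|1-u\zeta||1-u\bar\zeta|\asymp\frac\eta{q+\eta}$ for both $\zeta=u(z)$ and $\zeta=u(x+i0)$.
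\end{enumerate}
\end{lemma}

\begin{lemma}[Local law]\label{lem:ll}
For all $z$ with $\eta=\im z>0$,
\[
\Delta(z)=O_2\Big(\frac1{\omega\eta}\Big),\qquad\Delta(z)=O_1\Big(\frac1{\omega\eta}\Big(|u|+\frac1{\omega N(z)}\Big)\Big).
\]
\end{lemma}
\begin{proof}
Put $Q=H(H-r)$, $Y=|H|+|r|$, $\rho=|z|/\eta$ and $W=-\im\hat G=\eta\sum_i\la_i|z-\la_i|^{-2}$. By Lemma \ref{lem:det}(i), $0\le W\le|H|+|u|^2|r|\le Y$. Moreover $|\hat G'|\le W/\eta$, and both $|D_{\xi_z}Q|$ and $|D_{\xi_z}\bar Q|$ are at most $2Y|z|W/\eta^2$. For an integer $p\geq1$, take $F=Q^{p-1}\bar Q^p$ in \eqref{eq:ibp} and use \eqref{eq:loop}:
\[
\E|Q|^{2p}\le C\rho\,\E[W|Q|^{2p-1}]+Cp\rho^2\,\E[YW|Q|^{2p-2}].
\]
By H\"older's inequality, $\|Q\|_{2p}^2\le Cp\rho^2\|Y\|_{2p}\|W\|_{2p}$.

Since $\im\hat G\le0$, we have $|H-r|=|\hat G-q/u|\ge\omega|r|/4$, and hence $|Q|\ge\omega|H|Y/9$. With $h=\|H\|_{2p}$ we have $\|HY\|_{2p}\ge\max(h^2,h|r|)$. Therefore
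\[
\omega^2h^2\le Cp\rho^2\,\frac{h+|u|^2|r|}{h+|r|}.
\]
Bounding the fraction by $1$ gives the first claim. Bounding it by $h/|r|+|u|^2$ gives the second, because $\rho/|r|=1/N(z)$.
\end{proof}

\section{Expressing $L$ as a sum over scales}\label{sec:scales}
Fix $x$ and set
\[
X=L-\cU-b,\qquad\eta_j=2^j\ell,\qquad z_j=x+i\eta_j,\qquad N_0=N(z_0).
\]
Then $N(z_j)\ge2^{j/4}$, and $N_0>1$ forces $\ell=\dist(x,S)$. Let
\[
\cL(\eta)=\sum_i\log|x+i\eta-\la_i|-\int\log|x+i\eta-y|\,\mu(dy),\qquad R=\sum_i\log_+\frac\ell{16|x-\la_i|}.
\]
The scales below $\ell$ are controlled by the next lemma, whose proof is in Section \ref{sec:near}.

\begin{lemma}\label{lem:near}
We have $\cL(0)-\cL(\ell)=-R+O_2(1)$. For $0\le t<s_*$, $\ \E[e^{tR};R>0]\le Ce^{-cN_0}$.
\end{lemma}

For the larger scales, let $f$ be analytic off $\R$ with $f(\bar z)=\overline{f(z)}$, and define
\[
T_jf=\re\big(f(z_j)+c_j\eta_jf'(z_j)\big),\qquad c_j=i\,r(z_j)\chi(\eta_j).
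\]
Extend this to real $\tau\ge0$ by linear interpolation in the index. Since $|c_j|\le5$, we can write
\[
(T_j-T_{j+1})f=\int f'\,d\nu_j,
\]
where $\nu_j$ is a complex measure on $\{x\pm iy:\eta_j\le y\le\eta_{j+1}\}$ of total variation at most $C\eta_j$.

To explain the choice of $c_j$, let $f$ be the primitive of $1/(r(z)(z-x))$ that vanishes at infinity. Then $\re f(z_j)=-\chi(\eta_j)$, so $T_jf=0$ for every $j$. Hence
\begin{equation}\label{eq:cancel}
\int\frac{\nu_j(dz)}{r(z)(z-x)}=0.
\end{equation}

Let $\cC$ be the union over $\eta\ge\ell$ of the discs $|z-x-i\eta|\le\eta/4$; this set is convex. On the concentric discs of twice the radius we have $\omega\ge c$. So Lemmas \ref{lem:ll} and \ref{lem:det}(i) give, for $z\in\cC$ and $\eta=\im z$,
\begin{equation}\label{eq:cone}
H(z)=O_2(|z|/\eta),\qquad H'(z)=O_2(|z|/\eta^2),\qquad\Lambda'(z)=O_2(1/\eta).
\end{equation}
Put $Y_j=(T_j-T_{j+1})\Lambda$ and $X_\tau=X-T_\tau\Lambda$. By Lemma \ref{lem:det}(iv), $X-\re\Lambda(z_0)=\cL(0)-\cL(\ell)+O(1)$. Therefore
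\begin{equation}\label{eq:crude}
Y_j=O_2(1),\qquad X_\tau=-R+O_2(1+\tau).
\end{equation}
For fixed $n,m,x$ we have $T_\tau\Lambda\to0$ as $\tau\to\infty$, and $|T_\tau\Lambda|\le C_{n,m,x}+\sum_i\log(1+\la_i)$. Dominated convergence thus justifies the limits $\tau\to\infty$ below.

Define the real sequences $\varphi_\tau=T_\tau\Phi$ and $\varphi=\re\Phi(x+i0)$. The first decays geometrically and the second is bounded.

\begin{lemma}\label{lem:var}
For $\tau\in[j,j+1]$, both $\ip{\varphi_\tau}{\varphi_\tau}$ and $\ip{\varphi_\tau}\varphi$ equal $\frac1\beta\log(1+q/\eta_j)+O(1)$. For fixed $n,m,x$, $\ \varphi_\tau\to0$ in $\ell^1$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:cov}
\ip{\re\Phi(z)}{\re\Phi(w)}=-\tfrac1\beta\log\big(|1-u(z)u(w)|\,|1-u(z)\overline{u(w)}|\big).
\end{equation}
So Lemma \ref{lem:det}(iv) gives the first claim with $\re\Phi(z_j)$ in place of $\varphi_\tau$. The difference $\varphi_\tau-\re\Phi(z_j)$ is an integral of $\Phi'$ against a measure of total variation $O(\eta_j)$ carried by $|\im z|\ge\eta_j$. By Lemma \ref{lem:det}(i),
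\[
|\ip{\Phi'(z)}{\Phi(w)}|\le\frac{\alpha|u'(z)|}{1-|u(z)|}\le\frac\alpha{|\im z|},\qquad\|\Phi'(z)\|_{\ell^2}=\frac{\sqrt\alpha\,|u'(z)|}{1-|u(z)|^2}\le\frac{C}{|\im z|}
\]
for all $w$, including boundary values. The difference therefore contributes $O(1)$. The last claim holds because $u(z)\to0$ and $zu'(z)\to0$ at infinity.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $\tau\le j+1$, $\re s>-s_*$, $s'\in\mathbb C$ and $F=\exp(sX+s'T_\tau\Lambda)$. Then
\[
\E[Y_jF]=\ip{\varphi_j-\varphi_{j+1}}{s\varphi+s'\varphi_\tau}\,\E F+\E[\mathcal EF],\qquad\mathcal E=O_1\big((1+|s|+|s'|)2^{-j/4}\big),
\]
with a constant depending only on $\beta$.
\end{lemma}
\begin{proof}
The function $\xi=\int\xi_z\,r(z)^{-1}\nu_j(dz)$ is real, and it vanishes at $x$ by \eqref{eq:cancel}. So \eqref{eq:ibp} applies to $F$. By \eqref{eq:A} and \eqref{eq:cone},
\[
\delta(\xi)=-Y_j+\int A\,d\nu_j=-Y_j+O_1(1/N(z_j)).
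\]
By \eqref{eq:B}, $\alpha D_\xi\Lambda(w)=\ip{\varphi_j-\varphi_{j+1}}{\Phi(w)}+B(w)$, where
\[
B(w)=\alpha\int\frac{H(z)-H(w)}{z-w}\,\frac{\nu_j(dz)}{r(z)}.
\]
We claim that $B(w)=O_2(1/N(z_j))$ for $w\in\cC$ with $|w-x|\le4\eta_j$. If $|w-x|\ge\eta_j/2$, the difference quotient is $O_2(|z_j|/\eta_j^2)$ by \eqref{eq:cone}, which suffices. If $|w-x|<\eta_j/2$, then \eqref{eq:cancel} gives
\[
B(w)=\alpha\int\Big(H(z)-\frac{(w-x)H(w)}{z-x}\Big)\frac{\nu_j(dz)}{(z-w)r(z)}.
\]
Since $(w-x)H(w)=O_2(|z_j|)$, the claim follows.

Almost surely $(w-x)H(w)\to0$ as $w\to x$, so the last display also gives $B(x+i0)=O_2(1/N(z_j))$. Cauchy's formula gives $\eta_iB'(z_i)=O_2(1/N(z_j))$ for $i\le j+1$. Thus
\[
\alpha D_\xi X=\ip{\varphi_j-\varphi_{j+1}}\varphi+O_2(2^{-j/4}),\qquad\alpha D_\xi T_\tau\Lambda=\ip{\varphi_j-\varphi_{j+1}}{\varphi_\tau}+O_2(2^{-j/4}).
\]
Substituting into \eqref{eq:ibp} finishes the proof.
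\end{proof}

\section{Moments of the determinant (Theorem \ref{thm:mom})}\label{sec:mom}
Let $s=s_1+is_2$ range over a compact subset of $\Omega$. By \eqref{eq:crude}, Lemma \ref{lem:near}, and the inequalities of Jensen and H\"older,
\begin{equation}\label{eq:apriori}
e^{-C(1+\tau)}\le\E e^{s_1X_\tau}\le e^{C(1+\tau)^2}.
\end{equation}
This crude bound allows us to change measure. Let $\E_*$ be the expectation tilted by $e^{s_1X_\tau}$, and let $Z=O_1(1)$. Use Jensen's inequality, and then H\"older's inequality with an exponent close to $1$ on $e^{s_1X_\tau}$. For small $c$ this gives $e^{c\E_*|Z|}\le\E_*e^{c|Z|}\le e^{C(1+\tau)^2}$. That is,
\begin{equation}\label{eq:tilt}
\E[|Z|e^{s_1X_\tau}]\le C(1+\tau)^2\,\E e^{s_1X_\tau}.
\end{equation}

Define
\[
V_\tau=2\ip{\varphi_\tau}\varphi-\ip{\varphi_\tau}{\varphi_\tau},\qquad\Psi_\tau(s)=e^{s^2(V_\tau-v)/2}\,\E e^{sX_\tau}.
\]
Then $\Psi_\tau(s)\to\Psi(s)$ as $\tau\to\infty$. By Lemma \ref{lem:var}, $V_0=v+O(1)$ and $v-V_\tau\le\beta^{-1}\tau\log2+C$. In particular $\Psi_0(s_1)\asymp1$ and $|\Psi_0(s)|\le C$.

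For $j<\tau<j+1$ we have $\partial_\tau X_\tau=Y_j$ and $\partial_\tau V_\tau=-2\ip{\varphi_j-\varphi_{j+1}}{\varphi-\varphi_\tau}$. Lemma \ref{lem:stein} with $s'=-s$ shows that the main terms in $\partial_\tau\Psi_\tau$ cancel, leaving $se^{s^2(V_\tau-v)/2}\E[\mathcal Ee^{sX_\tau}]$. By \eqref{eq:tilt},
\begin{equation}\label{eq:ode}
|\partial_\tau\Psi_\tau(s)|\le C(1+\tau)^2\,2^{-\tau\left(\frac14-\frac{s_2^2}{2\beta}\right)}\,\Psi_\tau(s_1).
\end{equation}
For $s_2=0$ this bounds $\partial_\tau\log\Psi_\tau(s_1)$ by an integrable function. Hence $\Psi_\tau(s_1)\asymp1$ uniformly in $\tau$, and $\Psi(s_1)\asymp1$. Inserting this in \eqref{eq:ode} and using $s_2^2<\beta/2$, we obtain
\begin{equation}\label{eq:local}
|\Psi(s)|\le C,\qquad|\Psi(s)-\Psi_j(s)|\le C2^{-cj}.
\end{equation}

Finally, $\Psi$ is holomorphic and $\Psi(0)=1$. So $|\Psi-1|\le1/2$ on a disc about $0$ whose radius depends only on $\beta$. Cauchy's estimates for $\log\Psi$ give the cumulant bounds. They also give the estimates on $\E L$ and $\Var L$ in Theorem \ref{thm:clt}.\qed

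\section{CLT for $L$ (Theorem \ref{thm:clt})}\label{sec:clt}
By enlarging $C_\beta$, we may assume that $n$ is large.

\subsection{Points in or near the spectrum}
Suppose $N_0\le\sqrt n$. Lemma \ref{lem:det}(ii) gives $q/\ell\ge cn^{1/3}$, so $\Sigma^2:=\Var L=v+O(1)\ge c\log n$. The cumulant bounds give, for $|t|\le t_0(\beta)$,
\begin{equation}\label{eq:smallt}
\E e^{it(L-\E L)}=e^{-\Sigma^2t^2/2}\big(1+\tfrac16\mathsf k_3(L)(it)^3+O(t^4)\big).
\end{equation}

For larger $t$ we use the upper half of the scales. Let $J=\lfloor\frac12\log_2(q/\ell)\rfloor$. Then $2^{-J/4}\le Ce^{-\beta v/8}$, and both $p_1=\ip{\varphi_J}\varphi$ and $p_2=\ip{\varphi_J}{\varphi_J}$ equal $v/2+O(1)$. Put $f(y)=\E\exp(itX-iyT_J\Lambda)$. Summing Lemma \ref{lem:stein} over $j\ge J$ gives
\[
f'(y)=(tp_1-yp_2)f(y)+O\big((1+|t|+|y|)e^{-\beta v/8}\big).
\]
Let $y_0=tp_1/p_2$, and integrate the derivative of $f(y)e^{p_2(y-y_0)^2/2}$ between $0$ and $y_0$. As $|f(y_0)|\le1$, we find that for all real $t$,
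\begin{equation}\label{eq:larget}
|\E e^{itL}|\le e^{-t^2v/8}+C(1+t^2)e^{-\beta v/8}.
\end{equation}

Esseen's smoothing inequality \cite[XVI.3]{Fe} bounds $\sup|F_1-F_2|$ by $C\int_{-T}^T|\hat F_1-\hat F_2|\frac{dt}{|t|}+C\sup|F_2'|/T$, where the hat denotes the Fourier--Stieltjes transform. Apply it to the law of $L-\E L$ and its one-term Edgeworth approximation, with $T=\Sigma^3$. By \eqref{eq:smallt} and \eqref{eq:larget}, uniformly in $y$,
\begin{equation}\label{eq:edgeworth}
\PP\Big(\frac{L-\E L}\Sigma\le y\Big)=\PP(\mathcal N(0,1)\le y)+\frac{\mathsf k_3(L)}{6\Sigma^3}(1-y^2)\frac{e^{-y^2/2}}{\sqrt{2\pi}}+O(\Sigma^{-4}).
\end{equation}
This proves the upper bound in the present case.

For $m=n$ and $x=0$ we have $N_0=1$ and $\ell\asymp1/n$, so $\Sigma^2\asymp\log n$. By \cite{DE}, $\det M$ is a constant times a product of independent gamma variables with shapes $\beta k/2$, $1\le k\le n$. Hence $\mathsf k_3(L)=\sum_k\psi''(\beta k/2)\le\psi''(\beta/2)<0$, where $\psi=\Gamma'/\Gamma$. Now \eqref{eq:edgeworth} at $y=0$ gives the matching lower bound.

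\subsection{Points far from the spectrum}
Suppose $N_0>\sqrt n$, so that $\ell=\dist(x,S)$. The variance may now be small, and we measure errors relative to $U=q/(q+\ell)$. We have $1/N_0\le CU/\sqrt n$. This is immediate for $\ell\le q$, and follows from Lemma \ref{lem:det}(ii) for $\ell>q$.

Consider $z$ with $\eta=\im z>0$ and $|\re z-x|\le(\ell+\eta)/4$. For such $z$ we have $d(z)\asymp\ell+\eta$, $|u(z)|\le CU$ and $N(z)\ge cN_0\min(1,\eta/\ell)$. The second bound of Lemma \ref{lem:ll} becomes
\begin{equation}\label{eq:far}
\|\Delta(z)\|_4\le CU\eta^{-1}(1+\ell/\eta)^3.
\end{equation}

Let $\e=n^{-1/18}$. We first show that
\begin{equation}\label{eq:replace}
\|\cL(0)-\cL(\e\ell)\|_2\le C\e U.
\end{equation}
Note that $\cL'(\eta)=-\im\Delta(x+i\eta)$. On $\{R=0\}$, $\Delta$ is analytic for $|z-x|<\ell/16$. Put $\rho=\ell/20$ and $P(z)=(1-(z-x)^2/\rho^2)^4$. On the circle $|z-x|=\rho$ we have $|P|=(2|\im z|/\rho)^4$. Cauchy's formula for $P\Delta$, together with \eqref{eq:far}, bounds $\sup_{|z-x|\le\rho/2}|\Delta|$ on $\{R=0\}$ by a variable of $L^2$ norm $O(U/\ell)$. This gives \eqref{eq:replace} on that event. For the complement, Lemmas \ref{lem:ll} and \ref{lem:near} give $\|\cL(0)-\cL(\e\ell)\|_4\le C/\e$ and $\PP(R>0)^{1/4}\le C/N_0\le CU/\sqrt n$. H\"older's inequality completes the proof of \eqref{eq:replace}.

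Now let $w=x+i\e\ell$, $Z=\re\Lambda(w)$ and $\hat v=\|\re\Phi(w)\|_{\ell^2}^2$. Since
\[
\frac{|\re u(w)|}{|u(w)|}=\frac{2|x-m-n|}{|w-e_-|+|w-e_+|}\ge\frac12,
\]
we have $\hat v\ge\alpha(\re u(w))^2\ge cU^2$. Apply \eqref{eq:ibp} to $\xi=\im(\xi_z/r(z))$ with $z=x+iy$, and integrate over $y\ge\e\ell$. By \eqref{eq:A} and \eqref{eq:B}, every $f\in C^1$ with bounded derivative satisfies
\begin{equation}\label{eq:steinfar}
\E[Zf(Z)]-\hat v\,\E f'(Z)=\E[\hat Af(Z)]+\E[\hat Bf'(Z)].
\end{equation}
Here $\hat A$ is the integral of $\im A(z)$, and $\hat B$ is the integral of the imaginary part of the last term of \eqref{eq:B}, averaged over $w$ and $\bar w$.

On the path of integration $|z|/y\le|z_0|/(\e\ell)$. So by \eqref{eq:far} and Cauchy's formula, $H^2/z$, $H'$ and the difference quotients of $H$ all have $L^2$ norm at most $C\e^{-7}U|z_0|/(\ell y)$. Moreover $|r(x+iy)|\ge c|r(z_0)|\max(1,y/\ell)^{1/2}$. Hence
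\[
\|\hat A\|_2+\|\hat B\|_2\le C\e^{-7}U\frac{|z_0|}\ell\int_{\e\ell}^\infty\frac{dy}{y|r(x+iy)|}\le\frac{CU}{\e^8N_0}\le C\e U^2.
\]
Taking $f=1$ and $f(t)=t$ in \eqref{eq:steinfar} gives $\E Z=O(\e\sqrt{\hat v})$ and $\Var Z=\hat v(1+O(\e))$.

By Stein's bound \cite{Ro}, the Wasserstein distance from a variable $W$ to $\mathcal N(0,1)$ is at most $\sup|\E[Wf(W)-f'(W)]|$, taken over $f\in C^1$ with $|f|,|f'|\le2$. For $W=Z/\sqrt{\hat v}$ this is $O(\e)$. By \eqref{eq:replace}, the standardized $L$ is within $O(\e)$ of $W$ in $L^2$. Its Wasserstein distance to $\mathcal N(0,1)$ is therefore $O(\e)$, and its Kolmogorov distance is $O(\sqrt\e)=O(n^{-1/36})$. Theorem \ref{thm:clt} is proved.\qed

\subsection{Proof of Corollary \ref{cor:edge}}
Here $\log|\mathcal D_n|=L-n\log m$, with $x-e_+=\la^{-1}\sigma_nn^{1/3}+O(1)=O(\sqrt n)$. Comparing derivatives and behavior at infinity gives
\[
\int\log(z-y)\,\mu(dy)=n\log(q/u)+qu-a\log(1+u\sqrt{n/m}).
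\]
At $u=1$ this yields $\cU(e_+)=n\log m+C_\la n+O(1)$. For real $y$ between $e_+$ and $x$,
\[
\cU'(y)=\re g(y+i0)=\frac{\sqrt n}{\sqrt m+\sqrt n}-\frac{\sqrt q}{e_+}\max(y-e_+,0)^{1/2}+O\Big(\frac{|y-e_+|}n\Big).
\]
Integrating produces the two terms containing $\sigma_n$ in the corollary, with error $O(1)$.

For $\eta\le n$ we have $N(x+i\eta)\asymp\eta\sqrt{(\kappa+\eta)/n}$. Thus $\ell\asymp n^{1/3}(1+\sigma_n)$ if $\sigma_n\ge0$, and $\ell\asymp n^{1/3}(1+|\sigma_n|)^{-1/2}$ otherwise. It follows that $v=\frac\alpha3\log n$ and $b=-\frac{\alpha-1}6\log n$, up to errors $O(\log(2+|\sigma_n|))$. Theorem \ref{thm:clt} now gives the result.\qed

\section{Proof of Lemma \ref{lem:near}: Eigenvalues near $x$}\label{sec:near}
Let $I=[x-\ell/2,x+\ell/2]$, let $K$ be the number of eigenvalues in $I$, and let $G_0(z)=\sum_{\la_i\notin I}(z-\la_i)^{-1}$.

\subsection{Bounds for $K$ and $G_0$}
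We show that there is a random variable $1\le\Xi=O_2(1)$ such that $|\cL(0)-\cL(\ell)+R|\le\Xi$ and, for all real $y$ with $|y-x|\le\ell/4$,
\begin{equation}\label{eq:Xi}
K\le\Xi,\qquad\ell\Big|2G_0(y)-1+\frac a{z_0}\Big|\le\Xi+CN_0,\qquad\ell|G_0(y)-g(y)|\le\Xi\ \text{ if }N_0>1.
\end{equation}
Termwise comparison gives $|G_0(y)-G(z_0)|\le C|\im G(z_0)|$. By Lemma \ref{lem:det}(i), $\ell|\im G(z_0)|\le\ell|\Delta(z_0)|+N_0$. Since $2g-1+a/z=-r/z$ and $\ell\Delta(z_0)=O_2(1)$, the middle bound follows.

Suppose $N_0=1$. Then $K\le2\ell|\im G(z_0)|=O_2(1)$. With $f(y)=\log(|z_0-y|/|x-y|)$ we have
\[
\cL(0)-\cL(\ell)=\int f\,d\mu-\sum_if(\la_i),\qquad\Big|\sum_if(\la_i)-R\Big|\le C\ell|\im G(z_0)|.
\]
It remains to bound $\int f\,d\mu=\int_0^\ell|\im g(x+i\eta)|\,d\eta$. Let $d=\dist(x,S)$. For $d\le\eta\le\ell$, the integrand is at most $(\eta/\ell)^{1/4}/\eta$ by Lemma \ref{lem:det}(i),(ii). For $\eta<d$, it is at most $2|\im g(x+id)|\le1/d$. So the integral is bounded.

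Suppose $N_0>1$. Then $g$ is analytic near the disc $\mathbb D=\{|z-x|\le\rho\}$, where $\rho=3\ell/4$. With $P(z)=(1-(z-x)^2/\rho^2)^4$, Lemma \ref{lem:ll} gives $\Xi_1:=\oint_{\partial\mathbb D}|P\Delta||dz|=O_2(1)$. By the residue theorem, $cK\le\sum_{\la_i\in\mathbb D}P(\la_i)\le\Xi_1$, and for $|w-x|\le\ell/4$,
\[
P(w)(G_0-g)(w)=\frac1{2\pi i}\oint_{\partial\mathbb D}\frac{P\Delta\,dz}{z-w}+\sum_{\la_i\in I}\frac{P(\la_i)-P(w)}{w-\la_i}+\sum_{\la_i\in\mathbb D\setminus I}\frac{P(\la_i)}{w-\la_i}.
\]
Hence $\ell|G_0(w)-g(w)|\le C\Xi_1$. Finally,
\[
\cL(0)-\cL(\ell)=\int_{\ell/4}^\ell\im\Delta(x+i\eta)\,d\eta+\int_0^{\ell/4}\im(G_0-g)(x+i\eta)\,d\eta-\sum_{\la_i\in I}\log\frac{|x+i\ell/4-\la_i|}{|x-\la_i|}.
\]
The integrals are $O_2(1)$ and the sum is $R+O(K)$. This establishes the existence of $\Xi$, and with it the first claim of the lemma.

\subsection{Exponential moments of $R$}
We may assume $x>-\ell/16$, since otherwise $R=0$.

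Let $Q$ be a real polynomial of degree at most $k$, where $k\ge1$, and let $J\subset[0,\infty)$ be a bounded interval. Markov's inequality $\sup_J|Q'|\le2k^2|J|^{-1}\sup_J|Q|$ shows that $|Q|\ge\frac12\sup_J|Q|$ on a subinterval of length $|J|/(4k^2)$. Also $\int_{y_1}^{y_2}y^{\theta-1}dy\asymp(y_2-y_1)y_2^{\theta-1}$ for $\theta$ in a compact subset of $(0,\infty)$. Together these give
\begin{equation}\label{eq:markov}
\sup_J|Q|^\beta\int_Jy^{\theta-1}dy\le Ck^C\int_J|Q(y)|^\beta y^{\theta-1}dy.
\end{equation}

Let $\mathcal F$ be the $\sigma$-algebra generated by the labels of the eigenvalues in $I$ and the positions of the others. For $l\ge1$, let $\Omega_l\in\mathcal F$ be the event that \eqref{eq:Xi} holds with $l$ in place of $\Xi$. It contains $\{\Xi\le l\}$. Condition on $\mathcal F$ and on all but one of the eigenvalues in $I$. The remaining one has density on $I\cap(0,\infty)$ proportional to
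\begin{equation}\label{eq:cond}
|Q(y)|^\beta y^{\beta/2-1}e^{\phi(y)},\qquad\deg Q<K,\qquad\phi'(y)=\tfrac\beta2\big(2G_0(y)-1+a/y\big).
\end{equation}

\medskip\noindent\textbf{Bound on $\Omega_l$:}
Put $k=l+N_0$, and recall that $a\ell^2/|z_0|^2\le N_0$. If $x\ge\ell$, then $|a/y-a/z_0|\le CN_0/\ell$ on $I$; we absorb $y^{\beta/2-1}$ into $e^\phi$ and set $\theta=1$. If $x<\ell$, then $a\le2N_0$; we remove $y^{\beta a/2}$ from $e^\phi$, absorb $y^{\lfloor a/2\rfloor}$ into $Q$, and set $\theta=\beta(\frac12+\frac a2-\lfloor\frac a2\rfloor)$. In both cases \eqref{eq:cond} takes the form $|Q|^\beta y^{\theta-1}e^\phi$, where $\theta\ge s_*$, $\deg Q\le Ck$, and $|\phi'|\le Ck/\ell$ for $|y-x|\le\ell/4$.

Let $x_+=\max(x,0)$ and $J=\{y\ge0:|y-x_+|\le\ell/(8k)\}$. An eigenvalue at $y$ contributes a factor of at most $\max(1,\ell/|y-x_+|)^t$ to $e^{tR}$. Outside $J$ this is at most $(8k)^t$. On $J$, the function $e^\phi$ varies by a bounded factor, and since $t<\min(1,\theta)$,
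\[
\int_J(\ell/|y-x_+|)^t\,y^{\theta-1}dy\le Ck^t\int_Jy^{\theta-1}dy.
\]
By \eqref{eq:markov}, the conditional expectation of the factor is at most $Ck^C$. Applying this to the eigenvalues in $I$ one at a time, we get
\begin{equation}\label{eq:onl}
\E[e^{tR};\Omega_l]\le(C(l+N_0))^{Cl}.
\end{equation}

\medskip\noindent\textbf{Bound for $\PP(R>0)$:}
Suppose $N_0>1$. Let $J_1=\{y>0:|y-x|\le\ell/16\}$. Let $J_2\subset(0,\infty)$ consist of the points between $x$ and $S$ with $\ell/8\le|y-x|\le\ell/4$. On $\Omega_l$, for $y>0$ with $|y-x|\le\ell/4$, the function $\phi$ of \eqref{eq:cond} satisfies
\[
\phi'(y)=-\frac{\beta r(y)}{2y}+O(l/\ell),\qquad\frac{|r(y)|}y\ge\frac{cN_0}\ell.
\]
Since $r>0$ to the right of $S$ and $r<0$ to its left, $\sup_{J_1}\phi\le\inf_{J_2}\phi-cN_0+Cl$. Chebyshev's bound on the growth of a polynomial outside an interval gives $\sup_{J_1}|Q|\le C^l\sup_{J_2}|Q|$. Also $\int_{J_1}y^{\beta/2-1}dy\le C\int_{J_2}y^{\beta/2-1}dy$. Using \eqref{eq:markov} on $J_2$ and a union bound, we obtain $\PP(R>0,\Omega_l)\le e^{Cl-cN_0}$.

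For large $N_0$, take $l$ to be a small multiple of $N_0$ and add $\PP(\Xi>l)$. This gives $\PP(R>0)\le Ce^{-cN_0}$. For bounded $N_0$ that bound is trivial.

\medskip\noindent\textbf{Conclusion:}
Use \eqref{eq:onl} at some $t'\in(t,s_*)$, and H\"older's inequality on each event $\{R>0,\ l-1<\Xi\le l\}$. This event has probability at most $Ce^{-cl^2-cN_0}$. Therefore
\[
\E[e^{tR};R>0]\le\sum_{l\ge1}(C(l+N_0))^{Cl}e^{-cl^2-cN_0}\le Ce^{-c'N_0},
\]
where we used $Cl\log N_0\le\frac c2l^2+C'\log^2N_0$.\qed

\section{Extension to exact asymptotics (Theorem \ref{thm:exact})}\label{sec:exact}
\subsection{Set-up}
We use three known limits of point processes. Each holds for every $\beta>0$, in law for the vague topology.
\begin{itemize}
\item For any $m\ge n\to\infty$, the points $(\la_i-e_+)/\ell_e$ converge to $\mathrm{Airy}_\beta$ \cite{RRV}.
\item In the setting of Theorem \ref{thm:exact}(ii), the points $(\la_i-x)|r(x)|/x$ converge to $\mathrm{Sine}_\beta$, normalized to have density $1/(2\pi)$ \cite{JV}.
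\item For the circular ensemble with density proportional to $\prod_{j<k\le n}|e^{i\theta_j}-e^{i\theta_k}|^\beta$, the points $n(\theta_k+2\pi\mathbb Z)$ converge to the same process $\mathrm{Sine}_\beta$ \cite{KS,Na,VV}.
\end{itemize}
Put
\[
\hat X_j=\cL(0)-\cL(\eta_j)-\re(c_j\eta_j\Delta(z_j)),\qquad b_j=\tfrac{\alpha-1}2\,T_j\log(1-u^2).
\]
Then $X_j=\hat X_j+b_j-b$, and \eqref{eq:local} reads
\begin{equation}\label{eq:reduce}
e^{-s\cU}\,\E|\det(M-x)|^s=e^{sb_j+s^2V_j/2}\,\E e^{s\hat X_j}+O\big(2^{-cj}\,|e^{sb+s^2v/2}|\big).
\end{equation}
For fixed $j$, the variable $\hat X_j$ is a local statistic in the following sense. The proof is in the Appendix.

\begin{lemma}\label{lem:conv}
Let point processes $\Pi_n$ converge to $\Pi$, which almost surely has no point at $0$. Let the densities of measures $\mu_n$ converge locally uniformly to that of $\mu_\infty$. Let $\Delta_n(z)=\int(z-t)^{-1}d(\Pi_n-\mu_n)$, with a principal value at infinity. Suppose that, for $y\ge1$,
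\[
\limsup_n\E|\Delta_n(iy)|\le C/y,\qquad\limsup_n\int\frac{\mu_n(dt)}{y^2+t^2}\le Cy^{-1/2}.
\]
If $\eta\ge1$ and $c^{(n)}\to c\in\mathbb C$, then $\int\log\frac{|t|}{|i\eta-t|}\,d(\Pi_n-\mu_n)-\re(c^{(n)}\eta\Delta_n(i\eta))$ converges in law. The limit depends only on $\mu_\infty$, $\eta$, $c$ and the law of $\Pi$.
\end{lemma}

We apply this to $\hat X_j$ in the coordinate $t=(\la-x)/\ell$, with $\eta=2^j$. The first displayed hypothesis is Lemma \ref{lem:ll}. The integral in the second is at most $N(x+iy\ell)/y^2$, and in both cases below $\lim_nN(x+iy\ell)\le Cy^{3/2}$. There is no limiting point at $0$, because $\E R\le C$. In both cases $s_*=1$ for large $n$, and \eqref{eq:apriori} supplies uniform integrability. So $\E e^{s\hat X_j}$ converges for $\re s>-1$ once $\Pi_n$, $\mu_n$ and $c_j$ converge.

\subsection{The soft edge}
Here $\Theta:=q/\ell_e\ge(n/4)^{2/3}\to\infty$. For $z=e_++\ell_e\zeta$, locally uniformly in $\zeta$,
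\[
\frac{r(z)}{2\sqrt{q\ell_e}}\to\sqrt\zeta,\qquad\frac{\ell_e\,r(z)}z\to2\sqrt\zeta,\qquad\sqrt\Theta\,(1-u(z))\to\sqrt\zeta.
\]
In particular $N(x+iy\ell_e)\to2y|\sigma+iy|^{1/2}$. Hence $\ell/\ell_e$ has a positive limit, and $\Pi_n$ and $\mu_n$ converge. Each $c_j$ converges by dominated convergence, since $|r(x+iy)|\ge\sqrt{qy}$. For $w=e_++\ell_e\zeta'$,
\[
\ip{\Phi(z)}{\Phi(w)}-\tfrac1\beta\log\Theta\to-\alpha\log(\sqrt\zeta+\sqrt{\zeta'}),\qquad\log(1-u(z)^2)+\tfrac12\log\Theta\to\log(2\sqrt\zeta).
\]
These limits are locally uniform off the real axis, and the first also holds for $w=x+i0$. Therefore $V_j-\frac1\beta\log\Theta$ and $b_j+\frac{\alpha-1}4\log\Theta$ converge. All these limits depend only on $\beta$, $\sigma$ and $j$. The corresponding expressions with $v$ and $b$ are bounded.

Divide \eqref{eq:reduce} by $\Theta^{s^2/(2\beta)-(\alpha-1)s/4}$. For every $j$, the left side is then within $C2^{-cj}$ of a convergent sequence whose limit does not depend on $m_n$. So it converges to a limit with the same property. Holomorphy and local uniformity follow from Vitali's theorem, and positivity from Theorem \ref{thm:mom}. This proves (i).

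\subsection{The bulk}
Here $\ell|r(x)|/x\to1$, so $\Pi=\mathrm{Sine}_\beta$ and $\mu_\infty=dt/(2\pi)$. Substitute $y=ny'$ in the definition of $\chi$. Dominated convergence, with the bounds in the proof of Lemma \ref{lem:det}(iii), shows that $n\chi(\eta_j)$ has a limit independent of $j$. Thus $c_j\to c_*$ for a real constant $c_*$ independent of $j$.

Since $|u(x+i0)|=1$, we have $|1-u(x+i0)^2|=|r(x)|/q$, so $b_j=\frac{\alpha-1}2\log(|r(x)|/q)+o(1)$. By \eqref{eq:cov} and $u'=-u/r$, for $\im\zeta>0$ and $\im\zeta'\ge0$,
\begin{equation}\label{eq:bulkcov}
\ip{\re\Phi(x+\ell\zeta)}{\re\Phi(x+\ell\zeta')}=\tfrac1\beta\log(q/\ell)-\tfrac1\beta\log|\zeta-\bar\zeta'|+o(1).
\end{equation}
The convergence is locally uniform, and so it extends to the derivatives of these harmonic functions. As $T_jf$ depends only on $\re f$ and its gradient, the limit of $V_j-\frac1\beta\log(q/\ell)$ is determined by \eqref{eq:bulkcov} and $c_*$.

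\medskip\noindent\textbf{The circular ensemble:}
To identify the constant, we run the same argument for the circular ensemble, with $x=0$, $\ell=1/n$, every $c_j$ equal to $c_*$, and real $s>0$. We reuse the notation. For $\eta=\im z>0$ put
\begin{gather*}
\xi_z(\theta)=\tfrac12\cot\tfrac{z-\theta}2,\qquad G(z)=\sum_k\xi_z(\theta_k),\qquad\Lambda(z)=\sum_k\log(1-e^{i(z-\theta_k)}),\\
\Delta=\Lambda'=G+\tfrac{in}2,\qquad r=in,\qquad\Phi(z)=\big((\beta k)^{-1/2}e^{ikz}(1,i)\big)_{k\ge1},\qquad X=\re\Lambda(i0),
\end{gather*}
and extend by reflection. Then $G$ is the Stieltjes transform of the periodized configuration, and
\[
\ip{\re\Phi(z)}{\re\Phi(w)}=-\tfrac1\beta\log|1-e^{i(z-\bar w)}|.
\]
So \eqref{eq:bulkcov} holds with $n$ in place of $q/\ell$. We verify the three inputs of Section \ref{sec:mom}.

First, the addition formula for the cotangent gives
\[
\delta(\xi_z)=\Delta(\Delta-r)+(1-\alpha)\Delta',
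\]
and adding a constant to $\xi_z$ does not change $\delta(\xi_z)$. With $W=-\im G\ge0$ we have $|\xi_z+i/2|\le1/\eta$, $\ \sum_k|\xi_z'(\theta_k)|\le W/\eta$ and $|\Delta-r|\ge n/2$. These are the bounds used in the proof of Lemma \ref{lem:ll}, with $H=\Delta$ and with $|z|$, $|u|$ and $\omega$ replaced by $1$. Hence $\Delta(z)=O_2(1/\eta)$. Since $\Delta$ is a power series in $e^{iz}$ without constant term, Cauchy's formula improves this to $\Delta(z)=O_2(1/(\eta+\eta^2))$.

Second, take $\xi=\int(\xi_z-\xi_z(0))\,r(z)^{-1}\nu_j(dz)$, which vanishes at $0$. Then $\delta(\xi)=-Y_j+O_1(2^{-j})$. We have $\partial_k\re\Lambda(w)=-\frac12(\xi_w+\xi_{\bar w})(\theta_k)$ and
\[
-\sum_k(\xi_z(\theta_k)-\xi_z(0))\,\xi_w(\theta_k)=\frac n4+\frac12\cot\frac{z-w}2\,\big(G(z)-G(w)\big)+\frac12\cot\frac z2\;G(w).
\]
Write $G=\Delta-r/2$. The deterministic part, averaged over $w,\bar w$ and multiplied by $\alpha/r(z)$, equals $\ip{\Phi'(z)}{\re\Phi(w)}$. The part containing $\Delta$ is $O_2(\eta_j^{-2})$ for the points $z,w$ considered in the proof of Lemma \ref{lem:stein}. For $|w|\ge\eta_j/2$ this follows from the bounds on $\Delta$ and $\Delta'$, since by periodicity we may take $|\re w|\le\pi$. For $|w|<\eta_j/2$, and in the limit $w\to0$, we use in addition that the coefficient of $\Delta(w)$ is $O(|w|/\eta_j^2)$. So Lemma \ref{lem:stein} holds, even with $2^{-j}$ in place of $2^{-j/4}$.

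Third, $X-\re\Lambda(i/n)\le1/2$, because $|1-e^{i\theta}|\le e^{\eta/2}|1-e^{-\eta+i\theta}|$. Also $\E X_\tau=0$ by rotation invariance. So \eqref{eq:apriori} holds for $s>0$.

The proof of \eqref{eq:ode} for real $s$ now gives, for the circular ensemble,
\begin{equation}\label{eq:circ}
\E e^{sX}=e^{s^2V_j/2}\,\E e^{sX_j}\,\big(1+O(2^{-cj})\big).
\end{equation}

\medskip\noindent\textbf{Comparison:}
By the Morris integral \cite{FW}, the left side of \eqref{eq:circ} is the product in \eqref{eq:morris}. The circular $X_j$ is the statistic of Lemma \ref{lem:conv}, with the same limiting data as the Laguerre $\hat X_j$. Therefore
\[
n^{-\frac{s^2}{2\beta}}e^{s^2V_j/2}\,\E e^{sX_j}\ \text{ (circular)}\qquad\text{and}\qquad(q/\ell)^{-\frac{s^2}{2\beta}}e^{s^2V_j/2}\,\E e^{s\hat X_j}\ \text{ (Laguerre)}
\]
have the same limit as $n\to\infty$. Letting $j\to\infty$ in \eqref{eq:reduce} and \eqref{eq:circ} proves (ii) for $s>0$. By Stirling's formula, $\mathcal B_\beta$ is holomorphic for $\re s>-1$. Theorem \ref{thm:mom} and Vitali's theorem give the remaining $s$.\qed

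\medskip
In particular $\mathsf k_3(L)\to\frac34\sum_{k\ge0}\psi''(1+k\beta/2)<0$ in the bulk. By \eqref{eq:edgeworth}, the rate $(\log n)^{-3/2}$ is exact there too.

\appendix
\section{Technical lemmas}
\subsection{Proof of Lemma \ref{lem:det}}
(i) The size of $|u|$ follows from $2q(|u|+1/|u|)=|z-e_-|+|z-e_+|$. The bound on $u'$ is the Schwarz--Pick lemma. Write $u=e^{-t-i\phi}$ with $t>0$ and $0<\phi<\pi$. Then
\begin{equation}\label{eq:polar}
\eta=2q\sinh t\sin\phi,\qquad\im r=2q\cosh t\sin\phi.
\end{equation}
Hence $\im(q/u)\ge\frac12\im r$ and $|\im(qu)|\le|u|^2\im r$.

The argument of $r$ is the average of $\arg(z-e_\pm)$. If $x\in S$, it lies in $[\pi/4,3\pi/4]$. If $x>e_+$, it lies between $\frac12\arg(z-e_+)$ and $\pi/2$, and the case $x<e_-$ is symmetric. So $\im r\ge\omega|r|/2$ in all cases. The last inequality in (i) comes from the imaginary part of $r/z=1-a/z-2g$.

(ii) We have
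\[
\frac{\partial\log N}{\partial\log\eta}=\frac{x^2}{|z|^2}+\frac{\eta^2}{2|z-e_-|^2}+\frac{\eta^2}{2|z-e_+|^2}.
\]
If $x\ge e_-$, then $|z-e_-|\le|z|$ and this is at least $1/2$. If $x<e_-$, then $\eta\ge e_--x$ and the middle term is at least $1/4$. The lower bound on $N$ follows from $|r|^2\ge\eta\max(\eta,q)$ and $|z|\le4m+2\eta\le6m\max(1,\eta/q)$.

(iii) The function $|r(x+iy)|$ increases in $y$, and $\partial\log|r|/\partial\log y\ge1/4$ for $y\ge\kappa$. So the range $y\ge\max(\eta,\kappa)$ contributes at most $4/|r(z)|$. If $\eta\le y<\kappa$, then $x\in S$ and $|\arg r(x+iy)-\pi/2|\le y/\kappa$. There $|\re(1/r(x+iy))|\le y/(\kappa|r(z)|)$, so this range contributes at most $1/|r(z)|$.

(iv) Here $d(z)\asymp\eta$ and $\kappa\le2q+\eta$. The first claim follows from $|1-u^2|=|ru|/q$. By \eqref{eq:polar}, $1-|u|\asymp\tanh t\asymp\eta/|r|$, which gives the second claim for $\zeta=u$.

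Since $|1-u\zeta|\ge1-|u|$ whenever $|\zeta|\le1$, it remains to show that $|u(z)-u(x+i0)|\le C(1-|u(z)|)$. For $\eta\ge q$, the right side is bounded below. For $\eta<q$ and $y\le\eta$, we have $|r(x+iy)|\ge c\sqrt{y/\eta}\,|r(z)|$. Integrating $|u'|\le1/|r|$ then gives the bound $C\eta/|r(z)|$.\qed

\subsection{Proof of Lemma \ref{lem:conv}}
Since $\int(y^2+t^2)^{-1}d(\Pi_n-\mu_n)=-\im\Delta_n(iy)/y$, the hypotheses give
\[
\limsup_n\E\int_{|t|>y}t^{-2}\,d(\Pi_n+\mu_n)\le Cy^{-1/2}.
\]
Replace $c^{(n)}$ by $c$, and $\Delta_n(i\eta)$ by $\Delta_n(i\eta)-\Delta_n(iy)$. As $n\to\infty$, this costs $O(1/y)$ in $L^1$. The statistic becomes $\int f\,d(\Pi_n-\mu_n)$, where $f$ is continuous except for a logarithmic singularity at $0$, and $f(t)=O(t^{-2})$ at infinity. By the display, cutting $f$ off continuously at a large distance has arbitrarily small asymptotic cost in $L^1$.

The truncated statistic converges in law by the continuous mapping theorem, because $\Pi$ has no point at $0$. Its limit depends only on the stated data and the cutoffs. The original laws are thus Cauchy in the L\'evy metric, and their limit depends only on the stated data.\qed

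\end{document}
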